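\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}

\begin{document}

\title[Threshold scattering]{Threshold scattering for the $3d$ cubic-quintic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional cubic-quintic NLS on the portion of the virial threshold that is attained only by solitons. According to a theorem of Ardila and Murphy, a solution at this threshold is a soliton, scatters in both time directions, or is a special solution asymptotic to the soliton. We give a short proof of a stronger statement: only the first two behaviors occur. In particular, their accompanying assertion that the special solution exists is false. The reason is that the threshold solitons locally minimize the energy at fixed mass. The proof uses no spectral theory, modulation analysis, or profile decomposition.
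\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem for the cubic-quintic Schr\"odinger equation
\begin{equation}\tag{NLS}\label{NLS}
(i\partial_t+\Delta)u=F(u):=-|u|^2u+|u|^4u,\qquad u(0)=u_0\in H^1(\R^3).
\end{equation}
Its solutions are global \cite{Zhang} and conserve the energy and the mass,
\[
E(u)=\int_{\R^3}\tfrac12|\nabla u|^2-\tfrac14|u|^4+\tfrac16|u|^6\,dx,\qquad M(u)=\int_{\R^3}|u|^2\,dx.
\]
We say that $u$ \emph{scatters} as $t\to\pm\infty$ if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\pm\infty$.

Killip, Oh, Pocovnicu, and Visan \cite{KOPV} described a scattering region by means of the virial functional and an associated minimization problem:
\begin{gather*}
V(f)=\|\nabla f\|_{L^2}^2+\|f\|_{L^6}^6-\tfrac34\|f\|_{L^4}^4,\\
\EE(m)=\inf\{E(f): f\in H^1,\ M(f)=m,\ V(f)=0\}.
\end{gather*}
Their region is
\[
\K=\{(m,e):0<m<m_2,\ 0<e<\EE(m)\},
\]
where $m_2$ is the least mass of a nonzero function with zero energy.

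\begin{theorem}[Scattering below the threshold, \cite{KOPV}]\label{T:KOPV}
For each $(m,e)\in\K$ there is $C(m,e)<\infty$ such that every solution with $M(u)\le m$ and $E(u)\le e$ obeys $\|u\|_{L^{10}(\R\times\R^3)}\le C(m,e)$.
\end{theorem}

(For the uniformity of the bound in this form, see also \cite[Proposition~1.3]{KMV}.)

Two families of functions appear on $\partial\K$. The first consists of the ground states $P_\omega$, that is, the positive radial $H^1$ solutions of
\begin{equation}\label{ground}
-\Delta P+\omega P-P^3+P^5=0,
\end{equation}
where $\omega\in(0,\frac3{16})$. These generate the solitons $e^{i\omega t}P_\omega$. The second consists of the rescalings
\begin{equation}\label{rescaled}
R_\omega(x)=\sqrt{\tfrac{1+\beta}{4\beta}}\,P_\omega\Bigl(\tfrac{3(1+\beta)}{4\sqrt{3\beta}}x\Bigr),\qquad
\beta=\beta(\omega)=\frac{\|P_\omega\|_{L^6}^6}{\|\nabla P_\omega\|_{L^2}^2}.
\end{equation}
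The boundary points that carry no soliton were treated by Killip, Murphy, and Visan.

\begin{theorem}[Scattering away from the solitons, \cite{KMV}]\label{T:KMV}
Suppose $(m,e)\in\partial\K$ has positive entries and differs from $(M(P_\omega),E(P_\omega))$ for every $\omega$. Then each solution with mass $m$ and energy $e$ belongs to $L^{10}(\R\times\R^3)$.
\end{theorem}

This paper concerns the boundary points that carry solitons only.

\begin{definition}
Let $\partial\K_*$ be the set of $(m,e)\in\partial\K$ with $e>0$ that equal $(M(P_\omega),E(P_\omega))$ for some $\omega$, but equal $(M(R_\omega),E(R_\omega))$ for no $\omega$. Let $\partial\K_s\subset\partial\K_*$ consist of the points at which the frequency of the ground state is unique.
\end{definition}

Ardila and Murphy \cite{AM} studied the dynamics on $\partial\K_s$, following the scheme of Duyckaerts--Merle \cite{DM} and Duyckaerts--Roudenko \cite{DR}. For $(m,e)=(M(P_\omega),E(P_\omega))\in\partial\K_s$, they state two results about solutions with mass $m$ and energy $e$.
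\begin{itemize}
\item \emph{Existence} \cite[Theorem~1.4]{AM}. There is a solution $\G_\omega$ with $V(\G_\omega(t))>0$ for all $t$, which scatters as $t\to-\infty$ and for which $\|\G_\omega(t)-e^{i\omega t}P_\omega\|_{H^1}\to0$ exponentially as $t\to\infty$.
\item \emph{Classification} \cite[Theorem~1.5]{AM}. Up to symmetries, a solution with $V(u_0)=0$ is $e^{i\omega t}P_\omega$, and a solution with $V(u_0)>0$ either scatters in both time directions or is $\G_\omega$.
\end{itemize}

We prove the classification in a stronger form. The existence statement cannot be reproved, because it is false. This is our first result.

\begin{theorem}[No special solution]\label{T:isolated}
Let $(m,e)=(M(P_\omega),E(P_\omega))\in\partial\K_*$. There is $\eps>0$ such that any solution with mass $m$, energy $e$, and
\[
\inf_{t,\theta\in\R,\ y\in\R^3}\|u(t)-e^{i\theta}P_\omega(\cdot-y)\|_{H^1}<\eps
\]
has $V(u(t))=0$ for all $t$. In particular, no solution has the properties ascribed to $\G_\omega$.
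\end{theorem}

The second result contains \cite[Theorem~1.5]{AM}. It removes the alternative $u=\G_\omega$, as well as the assumption that $\omega$ is unique.

\begin{theorem}[Threshold behaviors]\label{T:main}
Let $u$ solve \eqref{NLS} with $(M(u),E(u))=(m,e)\in\partial\K_*$. Then $V(u_0)\ge0$, and the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $V(u_0)=0$, then $u(t,x)=e^{i\theta+i\omega t}P_\omega(x-y)$ for some $\theta\in\R$, $y\in\R^3$, and $\omega$ with $(M(P_\omega),E(P_\omega))=(m,e)$.
\item If $V(u_0)>0$, then $u$ scatters in both time directions.
\end{enumerate}
Both cases occur at every point of $\partial\K_*$.
\end{theorem}

The difference from the focusing cubic equation in \cite{DR} can be seen along the curve of mass-preserving dilations. There, the ground state maximizes the energy on this curve. Here, a threshold ground state is a nondegenerate local \emph{minimum}. A nearby function with mass $m$, energy $e$, and nonzero virial could therefore be dilated to one with zero virial and smaller energy, which the threshold condition forbids. On the other hand, a nonscattering threshold solution has a precompact orbit, and the virial identity forces it to come arbitrarily close to a ground state. It must then be a soliton. The spectral analysis, the modulation theory, and the construction and uniqueness of special solutions in \cite{AM} are thus not needed.

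We also shorten the two steps that remain. Compactness is obtained from a single weak limit and a perturbation argument in $L^2$, with no profile decomposition. The virial identity is used in a translation-invariant form, so that no spatial center has to be tracked.

We use no result of \cite{AM}. The main outside inputs are Theorem~\ref{T:KOPV}, the well-posedness theory (including that of the defocusing quintic equation), and the elliptic facts in Theorem~\ref{T:var}. The argument of \cite{AM} rests on these as well. Theorem~\ref{T:KMV} is needed only if $e>\EE(m)$, that is, only if $\EE$ jumps at $m$. We allow for this case in order not to assume that $\EE$ is continuous.

Several ideas come from earlier work. The dilation and multiplier arguments in Proposition~\ref{P:var}(i)--(ii), and the role of the value $\beta=\frac13$, are taken from \cite[Section~5]{KOPV}. Jeanjean and Lu \cite{JL} constructed orbitally stable sets of local energy minimizers for masses slightly below $m_2$; this is the result closest to Theorem~\ref{T:isolated}. The treatment of the cubic term as a perturbation of the quintic equation is from \cite{Zhang,TVZ}. Splitting a solution into two subthreshold pieces goes back to Bourgain's induction on energy \cite{Bourgain}, and the compactness--rigidity scheme to \cite{KM,DHR}. Weak continuity of a cubic-quintic flow was used in \cite{KMV16}. The virial identity we use is of interaction Morawetz type; see \cite{CKSTT04,PV,DoM}.

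The paper is organized as follows. Section~\ref{S:prelim} collects the tools. Section~\ref{S:var} shows that threshold ground states are local minimizers, and Section~\ref{S:cc} shows that nonscattering solutions accumulate at a ground state. The main results follow in Section~\ref{S:proofs}. The two appendices are not used in these proofs. Appendix~\ref{S:A} shows that $\partial\K_s$ is nonempty, so that the existence statement of \cite{AM} is not vacuous, and Appendix~\ref{S:B} locates the error in its proof.

\subsection*{Notation}
We write $\R_+=[0,\infty)$ and $\|u\|_{p,I}=\|u\|_{L^p(I\times\R^3)}$. Repeated indices are summed. We set
\[
a(f)=\|\nabla f\|_{L^2}^2,\qquad b(f)=\|f\|_{L^6}^6,\qquad c(f)=\|f\|_{L^4}^4,
\]
so that $E=\frac12a+\frac16b-\frac14c$ and $V=a+b-\frac34c$. A subset of $H^1$ is \emph{precompact modulo translations} if every sequence in it has a subsequence that converges in $H^1$ after suitable translations. Statements of \cite{AM,KMV} are quoted from the arXiv versions.

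\section{Preliminaries}\label{S:prelim}

\subsection{Well-posedness and stability}
A pair $(q,r)$ is admissible if $2\le q\le\infty$ and $\frac2q+\frac3r=\frac32$. Let $\|z\|_{S^0(I)}$ be the supremum of the $L^q_tL^r_x(I\times\R^3)$ norms of $z$ over admissible pairs. The Strichartz estimates \cite{KT} state that for $t_0\in I$ and admissible $(q,r)$,
\[
\|z\|_{S^0(I)}\lesssim\|z(t_0)\|_{L^2}+\|(i\partial_t+\Delta)z\|_{L^{q'}_tL^{r'}_x(I\times\R^3)}.
\]

\begin{theorem}[Global well-posedness, \cite{Zhang}; see also {\cite[Section~6]{KOPV}}]\label{T:gwp}
Each $u_0\in H^1$ gives rise to a unique solution $u\in C(\R;H^1)$ of \eqref{NLS}, and $u,\nabla u\in S^0(I)$ for every compact interval $I$. The map $(t,u_0)\mapsto u(t)$ is continuous from $\R\times H^1$ to $H^1$. The mass, the energy, and the momentum $Z(u)=\IM\int\bar u\nabla u\,dx$ are conserved.
\end{theorem}

By Sobolev embedding, $\|u\|_{p,I}<\infty$ for compact $I$ and $\frac{10}3\le p\le10$. Moreover, $\frac12a\le E+\frac3{32}M$, because $\frac16s^6-\frac14s^4+\frac3{32}s^2=\frac16s^2(s^2-\frac34)^2$. Hence $\|u\|_{L^\infty_tH^1_x}$ is bounded in terms of $M(u)$ and $E(u)$.

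\begin{theorem}[The quintic equation, \cite{CKSTT08} and {\cite[Theorem~3.8]{KV}}]\label{T:quintic}
Let $A,L>0$. There are $K=K(A)$ and $\eps=\eps(A,L)>0$ with the following properties. Data with $\|w(t_0)\|_{\dot H^1}\le A$ give rise to a global solution of $(i\partial_t+\Delta)w=|w|^4w$, and $\|w\|_{10,\R}\le K$. If $J\ni t_0$ is a compact interval and $u\in C(J;\dot H^1)$ solves $(i\partial_t+\Delta)u=|u|^4u+G$ with $u(t_0)=w(t_0)$ and
\[
\|u\|_{L^\infty_t\dot H^1_x}\le A,\qquad\|u\|_{10,J}\le L,\qquad\|\nabla G\|_{10/7,J}\le\eps,
\]
then $\|u-w\|_{10,J}\le1$.
\end{theorem}

The next lemma allows us to work with norms below the energy-critical scaling.

\begin{lemma}\label{L:bounds}
Let $u$ solve \eqref{NLS} with $\|u\|_{L^\infty_tH^1_x}\le A$, and let $I$ be an interval.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\|u\|_{10,I}\le L$, then $\|u\|_{S^0(I)}+\|\nabla u\|_{S^0(I)}\le C(A,L)$. If in addition $I=\R_+$, then $u$ scatters as $t\to\infty$.
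\item If $\|u\|_{5,I}\le L$, then $\|u\|_{10,I}\le C(A,L)$.
\item There is $\eta(A)>0$ such that $\sup_{t>0}\|u(t)\|_{L^4}\le\eta(A)$ implies $\|u\|_{10,\R_+}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $D\in\{1,\nabla\}$, H\"older's inequality on $J\times\R^3$ gives
\begin{align*}
\|D(|u|^4u)\|_{10/7,J}&\lesssim\|u\|_{10,J}^4\|Du\|_{10/3,J},\\
\|D(|u|^2u)\|_{L^{5/3}_tL^{30/23}_x}&\lesssim\|u\|_{L^\infty_tL^2_x}\|u\|_{10,J}\|Du\|_{L^2_tL^6_x}.
\end{align*}
By Strichartz, $\|Du\|_{S^0(J)}\lesssim A$ whenever $\|u\|_{10,J}$ is small in terms of $A$. We can cover $I$ by $C(A,L)$ such intervals. When $I=\R_+$, the same estimates show that $e^{-it\Delta}u(t)$ is Cauchy in $H^1$ as $t\to\infty$.

(ii) By subdivision and exhaustion, we may assume that $I=[t_0,t_1]$ and $\|u\|_{5,I}\le\delta$, with $\delta=\delta(A)$ to be chosen. Let $w$ be the quintic solution with $w(t_0)=u(t_0)$. If $J=[t_0,t]\subset I$ and $\|u\|_{10,J}\le K+2$, then (i) gives
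\[
\|\nabla(|u|^2u)\|_{10/7,J}\lesssim\|u\|_{5,J}^2\|\nabla u\|_{10/3,J}\le\delta^2C(A,K+2).
\]
For small $\delta$, Theorem~\ref{T:quintic} improves the bound to $\|u\|_{10,J}\le K+1$. By continuity in $t$, we get $\|u\|_{10,I}\le K+1$.

(iii) If $\|u\|_{5,[0,T]}\le1$, then Cauchy--Schwarz, (ii), and (i) give
\[
\|u\|_{5,[0,T]}^5\le\int_0^T\|u\|_{L^4}^2\|u\|_{L^6}^3\,dt\lesssim\eta^2A\|u\|_{S^0([0,T])}^2\le C(A)\eta^2.
\]
For small $\eta$, continuity in $T$ yields $\|u\|_{5,\R_+}\le1$. Now apply (ii).
\end{proof}

\subsection{Variational analysis}
We take the following facts from \cite[Sections~2--5]{KOPV}. The radial symmetry in (i) is due to \cite{GNN}, and (iii) is contained in \cite[Theorem~5.2]{KOPV}.

\begin{theorem}[\cite{KOPV}]\label{T:var}\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item If $P\in H^1\setminus\{0\}$ is nonnegative and solves \eqref{ground} for some $\omega\in\R$, then $\omega\in(0,\frac3{16})$ and $P$ is a translate of $P_\omega$. The function $P_\omega$ is smooth and positive, decays exponentially along with its derivatives, and has $V(P_\omega)=0$.
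\item There is a ground state $Q_1$ with $\beta=1$, $M(Q_1)=m_2$, and $E(Q_1)=0$. For all $f\in H^1$,
\begin{equation}\label{coercive}
E(f)\ge\Bigl(1-\sqrt{M(f)/m_2}\Bigr)\bigl(\tfrac12a(f)+\tfrac16b(f)\bigr).
\end{equation}
\item There is $m_0\in(0,m_2)$ such that $\EE=\infty$ on $(0,m_0)$, while on $[m_0,m_2]$ the infimum $\EE$ is finite, attained, and strictly decreasing.
\end{enumerate}
\end{theorem}

The dilations $f^\lambda(x)=\lambda^{3/2}f(\lambda x)$ preserve the mass, and
\begin{equation}\label{dilation}
\Phi_f(\lambda):=E(f^\lambda)=\tfrac{\lambda^2}2a(f)+\tfrac{\lambda^6}6b(f)-\tfrac{\lambda^3}4c(f),\qquad
\lambda\Phi_f'(\lambda)=V(f^\lambda).
\end{equation}
In particular,
\begin{equation}\label{second}
V(f)=0\quad\Longrightarrow\quad\Phi_f''(1)=\tfrac{d}{d\lambda}V(f^\lambda)\big|_{\lambda=1}=3b(f)-a(f).
\end{equation}

\begin{lemma}\label{L:dilation}
Suppose $P\in H^1$ obeys $V(P)=0$ and $3b(P)>a(P)$. For each $f$ sufficiently close to $P$ in $H^1$, there is $\lambda_*>0$ such that $V(f^{\lambda_*})=0$ and $V(f^\lambda)<0$ for $\lambda$ slightly less than $\lambda_*$. Moreover, $E(f^{\lambda_*})\le E(f)$, with equality only if $V(f)=0$.
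\end{lemma}

\begin{proof}
By \eqref{second}, there is $\delta\in(0,1)$ such that $\Phi_P''>0$ on $[1-\delta,1+\delta]$, and hence $\Phi_P'(1-\delta)<0<\Phi_P'(1+\delta)$. The coefficients of the polynomial $\Phi_f$ depend continuously on $f\in H^1$, so these inequalities persist for $f$ near $P$. Let $\lambda_*$ be the unique minimum point of the strictly convex function $\Phi_f$ on this interval. The claims follow from \eqref{dilation}; in particular, $\Phi_f(\lambda_*)=\Phi_f(1)$ forces $\lambda_*=1$.
\end{proof}

\subsection{Virial identity}

\begin{lemma}\label{L:virial}
Let $u$ be a nonzero solution with $Z(u)=0$ such that $\{u(t):t\ge0\}$ is precompact modulo translations. Then $\inf_{t\ge0}V(u(t))\le0$.
\end{lemma}

\begin{proof}
Set $\rho=|u|^2$, $p=\IM(\bar u\nabla u)$, and
\[
S_{jk}=2\RE(\partial_j\bar u\,\partial_ku)+\delta_{jk}\bigl(\tfrac23|u|^6-\tfrac12|u|^4\bigr).
\]
These densities belong to $C(\R;L^1)$, and $\int S_{jj}\,dx=2V(u)$. The local conservation laws for mass and momentum read
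\[
\partial_t\rho=-2\partial_kp_k,\qquad\partial_tp_j=\tfrac12\partial_j\Delta\rho-\partial_kS_{jk}
\]
in the sense of distributions. Fix a real $\chi\in C_c^\infty(\R^3)$ that equals $1$ near the origin. For $R\ge1$, put $X(x)=x\chi(x/R)$ and
\[
I_R(t)=\iint\rho(t,y)\,X(x-y)\cdot p(t,x)\,dx\,dy.
\]
Then $\sup_t|I_R(t)|\lesssim_uR$, and $I_R'(t)=D_R(u(t))$, where
\begin{align*}
D_R(u)={}&\iint(\partial_kX_j)(x-y)\bigl[\rho(y)S_{jk}(x)-2p_k(y)p_j(x)\bigr]\,dx\,dy\\
&-\tfrac12\iint(\Delta\DIV X)(x-y)\rho(x)\rho(y)\,dx\,dy.
\end{align*}
The kernels $\partial_kX_j$ and $\Delta\DIV X$ are bounded uniformly in $R$, and they tend pointwise to $\delta_{jk}$ and $0$ as $R\to\infty$. By dominated convergence,
\[
D_R(f)\to2M(f)V(f)-2|Z(f)|^2\qtq{for each}f\in H^1.
\]
The functionals $D_R$ are translation invariant, and they are Lipschitz on bounded subsets of $H^1$, uniformly in $R$. The convergence is therefore uniform on $\{u(t):t\ge0\}$. If $V(u(t))\ge\delta>0$ for all $t\ge0$, then $I_R'\ge M(u)\delta$ on $\R_+$ for some large $R$. This is impossible, since $I_R$ is bounded.
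\end{proof}

\section{Variational properties of the threshold solitons}\label{S:var}

In this section and the next two, we fix $(m,e)\in\partial\K_*$. Thus $0<m\le m_2$. Since $(m,e)$ is a limit of points of $\K$ and $\EE$ is nonincreasing, we have $\EE\ge e$ on $(0,m)$. The strict monotonicity in Theorem~\ref{T:var}(iii) upgrades this to
\begin{equation}\label{below}
\EE(m')>e\qtq{for all}0<m'<m.
\end{equation}

\begin{proposition}\label{P:var}
Let $f\in H^1$ have mass $m$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $V(f)<0$, then $E(f)>e$.
\item If $V(f)=0$ and $E(f)=e$, then $f=e^{i\theta}P_\omega(\cdot-y)$ for some $\theta$, $y$, and $\omega$ with $\beta(\omega)>\frac13$.
\item Let $P$ have mass $m$, energy $e$, and zero virial. If $f$ is sufficiently close to $P$ in $H^1$, then $E(f)\ge e$, with equality only if $V(f)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $s<1$ close to $1$ we have $V(sf)<0$. Since $V((sf)^\lambda)\to\infty$ as $\lambda\to\infty$, there is a first $\lambda>1$ at which $V((sf)^\lambda)=0$. By \eqref{dilation}, the energy decreases up to that point. Thus $E(sf)\ge\EE(s^2m)>e$, and letting $s\to1$ gives $E(f)\ge e$. Applying this to $f^\lambda$ with $\lambda$ slightly larger than $1$, we obtain $E(f)>E(f^\lambda)\ge e$.

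(ii) Let $g=|f|$, so that $a(g)\le a(f)$. A strict inequality would give $V(g)<0$ and $E(g)<e$, contrary to (i). Hence $a(g)=a(f)$, $V(g)=0$, and $E(g)=e$.

There is no real $h\in H^1$ with $M'(g)h=0$, $E'(g)h<0$, and $V'(g)h<0$. Otherwise, normalizing the mass of $g+th$ for small $t>0$ would contradict (i). The subspace
\[
\{(E'(g)h,V'(g)h):M'(g)h=0\}\subset\R^2
\]
therefore misses the open negative quadrant, and so is orthogonal to some $(\mu,\nu)\ne(0,0)$ with $\mu,\nu\ge0$. It follows that $g$ is a critical point of $\mu E+\nu V+\frac\kappa2M$ for some $\kappa\in\R$, that is,
\[
-(\mu+2\nu)\Delta g+\kappa g-(\mu+3\nu)g^3+(\mu+6\nu)g^5=0.
\]
A rescaling turns this into \eqref{ground}. By Theorem~\ref{T:var}(i), after a translation,
\begin{equation}\label{sr}
g(x)=sP_\omega(rx),\qquad s^2=\tfrac{\mu+3\nu}{\mu+6\nu},\qquad r^2=\tfrac{\mu+3\nu}{\mu+2\nu}\,s^2,
\end{equation}
for some $\omega$. In particular, $g$ is smooth and positive. Since $|\nabla f|^2=|\nabla g|^2+g^2|\nabla(f/g)|^2$ and $a(f)=a(g)$, we find $f=e^{i\theta}g$.

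Suppose that $3b(g)=a(g)$. Then $V(g)=0$ and $V(P_\omega)=0$ give
\[
\frac3{16}=\frac{b(g)}{c(g)}=s^2\frac{3\beta}{4(1+\beta)},\qquad
\frac{16}9=\frac{c(g)}{a(g)}=\frac{s^2}{r^2}\cdot\frac{4(1+\beta)}3.
\]
Solving for $s$ and $r$ and comparing with \eqref{rescaled}, we get $g=R_\omega$. This is excluded by the definition of $\partial\K_*$. If $3b(g)<a(g)$, then \eqref{second} shows that $V(g^\lambda)<0$ and $E(g^\lambda)<e$ for $\lambda$ slightly larger than $1$, contrary to (i). Thus $3b(g)>a(g)$.

Finally, $\lambda\mapsto g^\lambda$ is a $C^1$ curve in $H^1$. Differentiating $\mu E+\nu V+\frac\kappa2M$ along it at $\lambda=1$ gives $\nu\,[3b(g)-a(g)]=0$. Hence $\nu=0$, and \eqref{sr} yields $g=P_\omega$, with $\beta(\omega)=b(g)/a(g)>\frac13$.

(iii) By (ii), Lemma~\ref{L:dilation} applies to $P$. By (i), we have $E(f^\lambda)>e$ for $\lambda$ slightly less than $\lambda_*$. Therefore $e\le E(f^{\lambda_*})\le E(f)$, and $E(f)=e$ forces $V(f)=0$.
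\end{proof}

\begin{corollary}\label{C:below}
We have $m<m_2$. If a solution $v$ obeys $M(v)\le m$ and $E(v)\le e$, with at least one inequality strict, then $\|v\|_{10,\R}<\infty$.
\end{corollary}

\begin{proof}
No ground state $P$ has mass $m$ and energy less than $e$. Indeed, by Proposition~\ref{P:var}(i), such a $P$ would locally minimize $V$ at fixed mass, so $-2\Delta P+6P^5-3P^3$ would be a multiple of $P$. By \eqref{ground}, $4P^4-P^2$ would then be constant. This is impossible for a positive continuous function that tends to zero. In particular, $m\ne M(Q_1)=m_2$.

We may assume $v\ne0$, so that $E(v)>0$ by \eqref{coercive}. If $M(v)<m$, then $(M(v),E(v))\in\K$ by \eqref{below}, and Theorem~\ref{T:KOPV} applies. If $M(v)=m$ and $E(v)<e$, then this pair lies in $\overline\K$ by \eqref{below} and carries no ground state. Hence Theorem~\ref{T:KOPV} or Theorem~\ref{T:KMV} applies.
\end{proof}

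\section{Concentration compactness}\label{S:cc}

The goal of this section is the following.

\begin{proposition}\label{P:accumulate}
Let $u$ be a solution with
\begin{equation}\label{nonscat}
(M(u),E(u))=(m,e)\qtq{and}\|u\|_{10,\R_+}=\infty.
\end{equation}
Then there are $t_n\ge0$ and $x_n\in\R^3$ such that $u(t_n,\cdot+x_n)$ converges in $H^1$ to a function with zero virial.
\end{proposition}

We first show that two scattering solutions can be superposed when one of them is weakly small. Thanks to Lemma~\ref{L:bounds}(ii), no derivative of the error has to be estimated.

\begin{lemma}\label{L:sum}
Let $v$ and $w_n$ be solutions such that $w_n(0)\rightharpoonup0$ weakly in $H^1$ and
\[
\|v\|_{10,\R_+}+\sup_n\|w_n\|_{10,\R_+}<\infty.
\]
Then the solution $u_n$ with $u_n(0)=v(0)+w_n(0)$ obeys $\|u_n\|_{10,\R_+}<\infty$ for all large $n$.
\end{lemma}

\begin{proof}
Constants in this proof are independent of $n$ and of the time $T$ below. All the solutions are uniformly bounded in $L^\infty_tH^1_x$. By Lemma~\ref{L:bounds}(i), $v$ and $w_n$ are bounded in $L^p(\R_+\times\R^3)$ for $\frac{10}3\le p\le10$.

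\emph{Step 1. The interaction vanishes.} By the equation, $\partial_tw_n$ is bounded in $L^\infty_tH^{-1}_x$. By Rellich and Arzel\`a--Ascoli, every subsequence of $w_n$ has a further subsequence that converges in $C([0,T];L^5(B))$ for all $T$ and all balls $B$. The limit $w$ solves \eqref{NLS} in the sense of distributions, with $w\in L^\infty_tH^1_x$, $\partial_tw\in L^\infty_tH^{-1}_x$, and $w(0)=0$. This regularity justifies the identity
\[
\tfrac d{dt}\|w\|_{L^2}^2=2\RE\langle\partial_tw,w\rangle=0,
\]
so $w=0$. Thus $w_n\to0$ in $L^5$ on compact subsets of $\R_+\times\R^3$. As $v\in L^5$ and $w_n$ is bounded in $L^5$, it follows that $\|vw_n\|_{5/2,\R_+}\to0$.

The function $G_n=F(v+w_n)-F(v)-F(w_n)$ obeys
\[
|G_n|\lesssim|vw_n|\bigl(|v|+|w_n|+|v|^3+|w_n|^3\bigr),
\]
and the last factor is bounded in $L^{10/3}$. Hence $\gamma_n:=\|G_n\|_{10/7,\R_+}\to0$.

\emph{Step 2. Bootstrap.} The difference $z_n=u_n-v-w_n$ satisfies $z_n(0)=0$ and
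\[
|(i\partial_t+\Delta)z_n|\lesssim W_n|z_n|+|G_n|,\qquad W_n=\sum_{f\in\{u_n,v,w_n\}}\bigl(|f|^2+|f|^4\bigr).
\]
Suppose that $\|z_n\|_{5,[0,T]}\le1$. Then $\|u_n\|_{5,[0,T]}\lesssim1$, and so $\|u_n\|_{10,[0,T]}\lesssim1$ by Lemma~\ref{L:bounds}(ii). Consequently,
\[
\|z_n\|_{10,[0,T]}+\|W_n\|_{5/2,[0,T]}\lesssim1.
\]
On any $J=[t_0,t_1]\subset[0,T]$, Strichartz gives
\[
\|z_n\|_{S^0(J)}\lesssim\|z_n(t_0)\|_{L^2}+\|W_n\|_{5/2,J}\|z_n\|_{10/3,J}+\gamma_n.
\]
Divide $[0,T]$ into a bounded number of intervals on which the middle term can be absorbed. Iterating over them, we get $\|z_n\|_{10/3,[0,T]}\lesssim\gamma_n$. Therefore
\[
\|z_n\|_{5,[0,T]}\le\|z_n\|_{10/3,[0,T]}^{1/2}\|z_n\|_{10,[0,T]}^{1/2}\lesssim\gamma_n^{1/2}.
\]
For large $n$, continuity in $T$ now gives $\|z_n\|_{5,\R_+}\le1$. Thus $\|u_n\|_{5,\R_+}<\infty$, and Lemma~\ref{L:bounds}(ii) completes the proof.
\end{proof}

\begin{lemma}\label{L:compact}
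If $u$ obeys \eqref{nonscat}, then $\{u(t):t\ge0\}$ is precompact modulo translations.
\end{lemma}

\begin{proof}
Let $A$ bound the $H^1$ norm of all functions with mass $m$ and energy $e$. With $\eta(A)$ as in Lemma~\ref{L:bounds}(iii), set $\eta=\min\{\eta(A),\|u(0)\|_{L^4}\}>0$. Given $t_n\ge0$, define
\[
s_n=\max\{s\in[0,t_n]:\|u(s)\|_{L^4}\ge\eta\}.
\]
We pass to subsequences freely.

\emph{Step 1. Convergence at the times $s_n$.} Summing the Sobolev inequality over a grid of unit cubes $Q$ gives $\|f\|_{L^4}^4\lesssim\|f\|_{H^1}^2\sup_Q\|f\|_{L^4(Q)}^2$ (cf.\ \cite{Lions}). As $\|u(s_n)\|_{L^4}\ge\eta$, Rellich's theorem provides $x_n\in\R^3$ and $\varphi\ne0$ such that
\[
u(s_n,\cdot+x_n)=\varphi+r_n,\qquad r_n\to0\ \text{weakly in $H^1$ and almost everywhere.}
\]
By weak convergence and the Brezis--Lieb lemma \cite{BL},
\begin{equation}\label{decouple}
M(r_n)\to m-M(\varphi),\qquad E(r_n)\to e-E(\varphi).
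\end{equation}
Thus $0<M(\varphi)\le m<m_2$, and $E(\varphi)>0$ by \eqref{coercive}. For large $n$, it follows that
\[
M(r_n)\le m':=m-\tfrac12M(\varphi)\qtq{and}0\le E(r_n)\le e,
\]
where the lower bound is again \eqref{coercive}. In particular, $E(\varphi)\le e$.

Let $v$ and $w_n$ be the solutions with data $\varphi$ and $r_n$. Since $(m',e)\in\K$ by \eqref{below}, Theorem~\ref{T:KOPV} bounds $\|w_n\|_{10,\R}$ uniformly for large $n$. The solution with data $\varphi+r_n$ is a space-time translate of $u$, so its $L^{10}(\R_+\times\R^3)$ norm is infinite. Lemma~\ref{L:sum} therefore forces
\begin{equation}\label{v-infinite}
\|v\|_{10,\R_+}=\infty.
\end{equation}
By Corollary~\ref{C:below}, $M(\varphi)=m$ and $E(\varphi)=e$. Now \eqref{decouple} and \eqref{coercive} show that $r_n\to0$ in $H^1$.

\emph{Step 2. Convergence at the times $t_n$.} Suppose $t_n-s_n\to\infty$. By continuity of the flow and the definition of $s_n$,
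\[
\|v(t)\|_{L^4}=\lim_{n\to\infty}\|u(s_n+t)\|_{L^4}\le\eta\qtq{for every}t>0.
\]
In view of Lemma~\ref{L:bounds}(iii), this contradicts \eqref{v-infinite}. We may thus assume that $t_n-s_n\to\tau<\infty$, and then $u(t_n,\cdot+x_n)\to v(\tau)$ in $H^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:accumulate}]
Let $\xi=-Z(u)/m$. The Galilean boost $e^{ix\cdot\xi-it|\xi|^2}u(t,x-2t\xi)$ is a solution with mass $m$, energy $e-|Z(u)|^2/(2m)$, and infinite $L^{10}$ norm. Corollary~\ref{C:below} implies that $Z(u)=0$.

By Proposition~\ref{P:var}(i), $V(u(t))\ge0$ for all $t$. Lemmas~\ref{L:compact} and~\ref{L:virial} then provide $t_n\ge0$ with $V(u(t_n))\to0$. By Lemma~\ref{L:compact}, a subsequence of $u(t_n)$ converges in $H^1$ after translations, and the limit has zero virial.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Let $u$ be a solution with mass $m$ and energy $e$. Proposition~\ref{P:var}(ii) and uniqueness for \eqref{NLS} show that
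\begin{equation}\label{rigid}
V(u(t_0))=0\ \text{for some $t_0$}\quad\Longrightarrow\quad u(t,x)\equiv e^{i\theta+i\omega t}P_\omega(x-y)
\end{equation}
for some $\theta$, $y$, and $\omega$. In that case $V(u(t))=0$ for all $t$.

\begin{proof}[Proof of Theorem~\ref{T:isolated}]
Choose $\eps$ so that Proposition~\ref{P:var}(iii) holds on the ball of radius $\eps$ about $P_\omega$. By hypothesis, some $e^{-i\theta}u(t_0,\cdot+y)$ lies in this ball. It has mass $m$ and energy $e$, so $V(u(t_0))=0$. Now apply \eqref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Proposition~\ref{P:var}(i) gives $V(u_0)\ge0$, and (i) follows from \eqref{rigid}.

For (ii), let $V(u_0)>0$ and suppose that $\|u\|_{10,\R_+}=\infty$. By Proposition~\ref{P:accumulate}, some sequence $u(t_n,\cdot+x_n)$ converges in $H^1$ to a function with mass $m$, energy $e$, and zero virial. Proposition~\ref{P:var}(iii) gives $V(u(t_n))=0$ for large $n$. Then $V(u_0)=0$ by \eqref{rigid}, a contradiction. Hence $\|u\|_{10,\R_+}<\infty$, and $u$ scatters as $t\to\infty$ by Lemma~\ref{L:bounds}(i). Applying this to the solution $\overline{u(-t)}$ gives scattering as $t\to-\infty$.

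The soliton realizes case (i). For case (ii), take $f\in C_c^\infty(\R^3)$ with mass $m$. Since $E(f^\lambda)$ tends to $0$ as $\lambda\to0$ and to $\infty$ as $\lambda\to\infty$, some $f^\lambda$ has energy $e$. This function has compact support, so it does not fall under case (i).
\end{proof}

\appendix

\section{The set $\partial\K_s$ is nonempty}\label{S:A}

\begin{proposition}
There is $\delta>0$ such that, for $m\in(m_2-\delta,m_2)$, the point $(m,\EE(m))$ belongs to $\partial\K_*$. For almost every such $m$, it belongs to $\partial\K_s$.
\end{proposition}

\begin{proof}
The first assertion is due to \cite{KOPV}; we recall the reason. For $m\in(m_0,m_2)$, Theorem~\ref{T:var} shows that $\EE(m)$ is attained and positive, so $(m,\EE(m))\in\partial\K$. By \cite[Theorem~5.6]{KOPV}, every minimizer is some $P_\omega$ or $R_\omega$, up to phase and translation. Each $R_\omega$ satisfies $V=0$ and $a=3b$, so that $E=a/9$. Sobolev embedding gives $a=3b\lesssim a^3$, whence $\inf_\omega E(R_\omega)>0$. On the other hand, Lemma~\ref{L:dilation} with $P=Q_1$ gives $\EE(s^2m_2)\le E(sQ_1)\to0$ as $s\uparrow1$. Thus $(m,\EE(m))\in\partial\K_*$ for $m$ close to $m_2$.

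Let $P_\omega$ be any ground state with such a mass $m$ and with energy $\EE(m)$. By Proposition~\ref{P:var}(ii) and Lemma~\ref{L:dilation}, we have $\EE(s^2m)\le E(sP_\omega)$ for all $s$ near $1$, with equality at $s=1$. If $\EE$ is differentiable at $m$, this and \eqref{ground} give
\[
2m\,\EE'(m)=\tfrac d{ds}E(sP_\omega)\big|_{s=1}=-\omega m.
\]
Hence $\omega=-2\EE'(m)$ is unique. Being monotone, $\EE$ is differentiable almost everywhere.
\end{proof}

\section{The linearized operator}\label{S:B}

Let $P=P_\omega$ with $(M(P),E(P))\in\partial\K_*$, and set
\[
L_+=-\Delta+\omega-3P^2+5P^4,\qquad L_-=-\Delta+\omega-P^2+P^4.
\]
The construction of $\G_\omega$ in \cite{AM} starts from a nonzero pair of real functions $e_1,e_2\in H^2$ with
\begin{equation}\label{eigen}
L_+e_1=\lambda e_2,\qquad L_-e_2=-\lambda e_1,\qquad\lambda\in\R\setminus\{0\}.
\end{equation}

There is no such pair. By Proposition~\ref{P:var}(iii), the critical point $P$ of $E+\frac\omega2M$ is a local minimizer at fixed mass. Thus $\langle L_+h,h\rangle\ge0$ for all real $h\perp P$. Also $L_-\ge0$, since $L_-P=0$ and $P>0$. If \eqref{eigen} holds, then $e_1\perp P$, and
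\[
0\le\langle L_+e_1,e_1\rangle=\lambda\langle e_1,e_2\rangle=-\langle L_-e_2,e_2\rangle\le0.
\]
Hence $L_-e_2=0$, which gives $e_1=0$ and then $e_2=0$.

In \cite{AM}, the pair is obtained from Lemma~A.1, whose proof invokes Lemma~3.1 of that paper. The case used asserts that $\langle L_+h,h\rangle>0$ for every nonzero real $h$ that is orthogonal to each $\partial_jP$ and satisfies the one-sided condition $\langle h,L_+(x\cdot\nabla P)\rangle\ge0$. This fails for $h=P$. Indeed, $L_+(x\cdot\nabla P)=-2\Delta P$, so the condition holds. However, $0<E(P)=\frac16(1-\beta)a(P)$ implies $\beta<1$, and so
\[
\langle L_+P,P\rangle=4b(P)-2c(P)=\tfrac43(\beta-2)\,a(P)<0.
\]

\end{document}
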